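# Stably trivial vector bundles on complex projective spaces and the image of $J$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $1\le c\le r$. We compute the $p$-primary part of the group of stably trivial rank $r$ bundles on $\mathbb{CP}^{r+c}$ for every corank $c<2p^2-p-2$. The previous general computation stopped at $c=2p-3$. In arbitrary corank, we decide exactly when this group has $p$-torsion, and we show that the $p$-adic valuation of its order grows at least quadratically in $c$, uniformly in $r$.

## 1. Introduction

Let $\operatorname{Vect}^0_r(\mathbb{CP}^n)$ be the set of isomorphism classes of stably trivial complex rank $r$ bundles on $\mathbb{CP}^n$. We work throughout in the metastable range $n/2\le r<n$, and call $c=n-r$ the corank. Hu [Hu, Theorem 2.1] identified this set with a finite abelian group of stable maps,
$$\operatorname{Vect}^0_r(\mathbb{CP}^n)\cong\{\mathbb{CP}^n_r,\Sigma\mathbb{CP}^n_r\},$$
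and counted it in coranks $1$ and $2$.

Chatham, Hu and Opie [CHO1] treated corank $3$, and computed the $p$-primary part for $c\le 2p-3$. They call $p$ *small* when $2p-3<c<2p^2-p-2$. For small odd primes they proved that the group surjects onto a higher real $K$-theory group, and extracted elementary abelian quotients of rank at most $p-1$. Their sequel [CHO2] detects individual nonzero classes for special families of larger coranks. For bundles on spheres, odd-primary computations in a range quadratic in $p$ are due to Matsunaga [Mat] and Imanishi [Im].

Our first result settles all small odd primes. Fix an odd prime $p$, with valuation $\nu$. A *break* is a multiple $k$ of $p$ with $r\le k\le n-p+1$. Given a break $k$, let $j$ run over the integers in $[r,n]$ congruent to $k$ modulo $p-1$. Write $m(k)+1$ for the number of these, and put
$$L(k)=\sum_{j\le k}\nu(pj-k),\qquad U(k)=\sum_{j>k}\nu(pj-k).$$

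**Theorem A** (see Section 4). *If $c<2p^2-p-2$, then*
$$\operatorname{Vect}^0_r(\mathbb{CP}^n)_{(p)}\cong\bigoplus_{k\text{ a break}}\mathbb Z/p^{e(k)}\ \oplus\ (\mathbb Z/p)^{N_1+N_2},$$
*where*
$$e(k)=\begin{cases}\min\{L(k),U(k)\}&\text{if }m(k)<p,\\ \min\{L(k)-1,U(k)-2\}&\text{if }k+p(p-1)\text{ is a break},\\ \min\{L(k)-2,U(k)-1\}&\text{if }k-p(p-1)\text{ is a break},\\ \min\{L(k),U(k)\}-1&\text{otherwise.}\end{cases}$$
*Here $N_1$ counts the breaks $k$ for which $k+p(p-1)$ is also a break, and $N_2$ counts the breaks $k$ with*
$$r+p-1\le k\le n-p^2+2,\qquad \Big\lfloor\frac{k-r}{p-1}\Big\rfloor+\Big\lfloor\frac{n-p^2+2-k}{p-1}\Big\rfloor\le p-2 .$$

For $c<p(p-1)$, only the first case occurs and $N_1=N_2=0$. For example,
$$\operatorname{Vect}^0_{49}(\mathbb{CP}^{85})_{(7)}\cong\mathbb Z/7\oplus(\mathbb Z/7^2)^2\oplus(\mathbb Z/7^3)^2,$$
of which [CHO1] detects the quotient $(\mathbb Z/7)^5$.

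**Remark 1.1.** For $p=3$ and $c=4$, Theorem A gives $\mathbb Z/9$ when $r\equiv0,4\pmod 9$, and $\mathbb Z/3$ otherwise. The table in [CHO1, §4.2] has $\mathbb Z/9$ at $r\equiv0,1$ and needs correcting: Spanier–Whitehead duality forces the answer to be invariant under $r\mapsto-r-5$.

The next two results have no restriction on the corank.

**Theorem B** (see Section 5.4). *The group $\operatorname{Vect}^0_r(\mathbb{CP}^n)$ has an element of order $p$ if and only if $[r,n-p+1]$ contains a multiple of $p$, with one family of exceptions: there is no $3$-torsion when $c=7$ and $r\equiv5\pmod 9$.*

Outside that family, there is therefore $p$-torsion whenever $c\ge2p-2$.

**Theorem C** (see Section 5.3). *Write $s_+=\max\{s,0\}$. The valuation $\nu(\#\operatorname{Vect}^0_r(\mathbb{CP}^n))$ is at least each of*
$$\text{(i)}\ \ \frac{p-1}{8}\Big(\frac{(p-2)c}{p^3}-8\Big)_+^2,\qquad \text{(ii)}\ \sum_{k\text{ a break}}\Big(\frac{\min\{k-r,\,n-p+1-k\}}{p}-\frac{c}{(p-1)^2}\Big)_+ .$$
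*In particular it is at least $\epsilon_pc^2-O(c)$, uniformly in $r$, where $\epsilon_3=1/2916$ and $\epsilon_p=\big(\frac1{2p}-\frac1{(p-1)^2}\big)^2$ for $p\ge5$.*

**Remark 1.2.** We do not treat $p=2$, and we do not determine the group for $c\ge2p^2-p-2$. A formula for all coranks would include the stable cohomotopy group $\{\mathbb{CP}^c,S^1\}$, which is a summand when $r$ is sufficiently divisible.

### 1.1. Methods

We replace higher real $K$-theory by the connective image-of-$J$ spectrum, which sees higher $p$-power torsion. Computing in this theory and then lifting to stable homotopy is a strategy used for stunted projective spaces by Crabb and Knapp [CK].

For Theorem A we evaluate minors of the characteristic matrix of an Adams operation, and then account for $\beta_1$. For Theorems B and C we lift classes of high skeletal filtration, using Sullivan's splitting of $Q_0S^0$. We construct such classes with the operators $\varphi$ and $\psi$ from Fontaine's theory of $(\varphi,\Gamma)$-modules.

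### 1.2. Paper outline

Section 2 translates the problem into linear algebra, which Section 3 solves for Adams summands with at most $2p+1$ cells. Section 4 proves Theorem A. Section 5 proves Theorems B and C.

### 1.3. Conventions

- We put $q=2p-2$ and $X=\mathbb{CP}^n_r$. Spectra are localized at $p$, and $K$-groups are completed at $p$.
- We write $D$ for Spanier–Whitehead duality and $\Psi^s$ for Adams operations.
- We write $[y^j]f$ for a coefficient of $f$, and $(w)_h=w(w-1)\cdots(w-h+1)$.

## 2. Background

### 2.1. Adams summands and $K$-theory

The spectrum $X$ splits into $p-1$ Adams summands $X_a$, according to the complex dimension of the cells modulo $p-1$ [McG]. We label cells by complex dimension and call an increase by $p-1$ a *step*.

A *window* is a set of consecutive cells in one summand. Its breaks are its cells divisible by $p$, other than the top cell. Cutting after each break divides it into *blocks* of at most $p$ cells. The blocks index the indecomposable $P^1$-summands of mod $p$ cohomology.

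We have $K^0(X)=x^r\mathbb Z_p[[x]]/(x^{n+1})$, with $\Psi^s(1+x)=(1+x)^s$. The Artin–Hasse coordinate $y$ is defined by
$$t=\log(1+x)=\sum_{i\ge0}y^{p^i}/p^i .$$
It satisfies $\Psi^\omega y=\omega y$ when $\omega^{p-1}=1$. So the $K$-theory $M$ of a window has a basis $y^j$ indexed by its cells.

Put $\gamma=\Psi^{1+p}$ and $A=\gamma-1$. Then $A$ is triangular, with eigenvectors $t^j$ and distinct eigenvalues $\lambda_j=(1+p)^j-1$. Moreover $[y^{j+p-1}]Ay^j\equiv j\pmod p$.

Let $F_d\subset\operatorname{End}(M)$ consist of the maps raising $y$-adic order by at least $d$ steps. Define
$$\mathcal H=\mathcal H(M)=F_1/[A,F_0],$$
and let $F_d\mathcal H$ be the image of $F_d$. Restriction to a smaller window is surjective on $F_d$, and hence on $F_d\mathcal H$. Commuting $A$ with matrix units gives
$$p^{1+\nu(d)}F_d\mathcal H\subset F_{d+1}\mathcal H. \tag{2.1}$$

For a break $k$, the residue $\bar\delta_k=[y^{k+p-1}]\delta y^k \bmod p$ depends only on the class of $\delta$ in $\mathcal H$. Let $\mathcal H^0\subset\mathcal H$ be the subgroup on which all $\bar\delta_k$ vanish.

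### 2.2. The connective image of $J$

Let $\ell$ be the connective Adams summand. Let $J$ be the fiber of $v_1^{-1}(\gamma-1)\colon\ell\to\Sigma^q\ell$, and let $C$ be the fiber of the unit $\mathbb S\to J$. We use two classical facts.

- **(J1)** Below degree $(2p+1)q-2$, the nonzero homotopy groups of $C$ are copies of $\mathbb Z/p$. They are generated by $\beta_1,\alpha_1\beta_1,\beta_1^2,\alpha_1\beta_1^2$, in degrees $pq-2$, $(p+1)q-3$, $2pq-4$, $(2p+1)q-5$. At $p=3$ we also have $\pi_{34}C=\pi_{58}C=0$. See [Rav, Theorem 4.4.20 and Appendix A3].
- **(J2)** The map of spaces $Q_0S^0\to\Omega_0^\infty J$ has a $p$-local section. This is Sullivan's splitting; see [May, Chapters V and VIII].

Let $Z=DX_a\wedge X_a$ and $M=K^0(X_a)$. Then $K_0Z=\operatorname{End}(M)$, with $\gamma$ acting by conjugation, and $v_1^d\ell_{-dq}Z=F_d$. Since $\gamma f\gamma^{-1}-f=[A,f\gamma^{-1}]$, we obtain $J_{-1}Z=\mathcal H(M)$ and an exact sequence
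$$C_{-1}Z\to\{X_a,\Sigma X_a\}\xrightarrow{\ h\ }\mathcal H(M)\to C_{-2}Z. \tag{2.2}$$
The subgroup $F_d\mathcal H$ is the image of $J_{-1}$ of the $(-dq)$-skeleton of $Z$.

For distinct summands, $J_0$ and $J_{-1}$ of $DX_a\wedge X_b$ vanish for degree reasons. Thus
$$\{X_a,\Sigma X_b\}\cong C_{-1}(DX_a\wedge X_b)\qquad(a\not\equiv b). \tag{2.3}$$

## 3. Calculations for windows with at most $2p+1$ cells

In this section $M$ belongs to a window with $m+1\le2p+1$ cells, so there are at most two breaks. The sums $L$ and $U$ are taken over the window.

### 3.1. A presentation of $\mathcal H$

Let $R=\mathbb Z_p[[z]]$, with maximal ideal $\mathfrak m$, and let $z$ act on $M$ by $A$. Let the $i$-th block have bottom cell $a_i$ and top cell $b_i$, starting from $i=0$. Note that $t'=dt/dy$ is a unit of $\mathbb Z_p[[y^{p-1}]]$.

The matrix $z-A$ presents $M$. Write it using the basis $y^j$ in the source and $y^j/t'$ in the target. After deleting the columns $b_i$ and the rows $a_i$, what remains is triangular with unit diagonal modulo $\mathfrak m$. Eliminating this invertible part leaves an upper triangular presentation matrix $\Pi$, with relations written as rows, and
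$$(\Pi^{-1})_{il}=[y^{b_l}]\,(z-A)^{-1}(y^{a_i}/t'). \tag{3.1}$$
Its diagonal entry $\chi_i$ is a unit times the characteristic polynomial of the $i$-th block.

**Lemma 3.1.** *The group $\mathcal H$ is the quotient of the strictly upper triangular matrices over $R$ by the matrices $\alpha\Pi-\Pi\beta$, where $\alpha,\beta$ are upper triangular with equal diagonals. The subgroup $\mathcal H^0$ is given by the matrices whose entries in positions $(i-1,i)$ lie in $\mathfrak m$.*

*Proof.* By definition, $\mathcal H$ classifies first-order deformations of $A$ preserving the flag and the eigenvalues. Applying the elimination to such a deformation, and rescaling rows, deforms $\Pi$ without changing its diagonal. Conversely, any such deformation of $\Pi$ presents a deformation of $M$, whose flag is determined by the ordering of the eigenvalues. Isomorphisms lift to triangular changes of generators and relations. This proves the first claim.

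By (3.1), the entry $\Pi_{i-1,i}$ is, modulo $\mathfrak m$, a unit times the product of the one-step entries of $A$ across the two blocks. All these entries are units except the one at the break. This proves the second claim. ∎

In particular, $\mathcal H=0$ if there is no break.

### 3.2. Corner polynomials

The *corner polynomial* of a window with bottom cell $a$ and top cell $b$ is
$$\rho(z)=\det(z-A)\cdot[y^b](z-A)^{-1}(y^a/t').$$

**Lemma 3.2.** *For each cell $j$,*
$$\rho(\lambda_j)=u_j\prod_{k\text{ a break}}(pj-k+\varepsilon_{jk}),$$
*where $u_j$ is a unit whose residue modulo $p$ is independent of $j$, and $\varepsilon_{jk}\in p^p\mathbb Z_p$. The errors $\varepsilon_{jk}$ vanish if $m\le p$. If there are two breaks $k_1<k_2$, then $\varepsilon_{jk_1}=0$ for $j\le k_1$ and $\varepsilon_{jk_2}=0$ for $j>k_2$.*

*Proof.* Put $\sigma=y^{p-1}/p$, so that $t=y(1+\sigma+p^{p-1}\sigma^{p+1}+\cdots)$. For $h\le2p$ this gives $[y^{w+h(p-1)}]t^w=B_h(w)/(p^hh!)$, where
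$$B_h(w)=\begin{cases}(w)_h&h\le p,\\ (w)_{h-p}\big((w-h+p)_p+p^{p-1}(h)_{p+1}\big)&h>p.\end{cases}$$
Let $j=a+i(p-1)$. Expanding in the eigenvectors of $A$,
$$\rho(\lambda_j)=\prod_{j'\ne j}(\lambda_j-\lambda_{j'})\cdot[t^j](y^a/t')\cdot[y^b]t^j .$$
A change of variables in the residue gives $[t^j](y^a/t')=[y^{-a-1}]t^{-j-1}$. The product over $j'$ is $(-1)^ip^m\,i!\,(m-i)!$ times a unit congruent to $1$ modulo $p$. Up to such a unit, therefore,
$$\rho(\lambda_j)=(-1)^iB_i(-j-1)B_{m-i}(j).$$

Without the correction terms, the right side is
$$(j+i)_m=\prod_{k\ne b}\frac{pj-k}{p-1},$$
where $k$ runs over cells. The factors with $p\nmid k$ are units whose residues do not depend on $j$.

A correction $p^{p-1}(h)_{p+1}$ lies in $p^p\mathbb Z_p$. It is added to a product of $p$ consecutive integers, so it can be absorbed into the one factor divisible by $p$. In $B_{m-i}(j)$ that factor belongs to the highest break $k$, and $k\ge j$. In $B_i(-j-1)$ it belongs to the lowest break $k$, and $k<j$. ∎

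We will use some elementary estimates. Let $k_1=p\kappa$ be the lowest break, let $k_2=k_1+p(p-1)$, and write $j=k_1+l(p-1)$. Then
$$\nu(pj-k_1)=1+\nu(\kappa+l),\qquad\nu(pj-k_2)=1+\nu(\kappa+l-1).$$
Call such a term *large* if it is at least $3$. The arguments $\kappa+l$ and $\kappa+l-1$ range over at most $2p+2<p^2$ consecutive integers, so at most one of these integers produces large terms.

A sum over a block of $u$ cells is at least $u$, and at least $p+1$ if $u=p$. It is at most $u+1$ if no term is large. The errors $\varepsilon_{jk}$ affect only terms that are at least $p$, and leave them at least $p$.

### 3.3. One break

**Proposition 3.3.** *If $k$ is the only break, then $\mathcal H\cong\mathbb Z/p^{\min\{L(k),U(k)\}}$ and $\mathcal H^0=p\mathcal H$. Moreover $\rho$ is congruent modulo $\mathfrak m^2$ to a unit times $z-k$.*

*Proof.* We have $\lambda_j\equiv pj\pmod{p^2}$. Applying Lemma 3.2 to two consecutive cells gives the last assertion. So $\rho$ is a unit times $z-z_1$ for some $z_1\in p\mathbb Z_p$. By (3.1) and Lemma 3.1,
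$$\mathcal H=R/(\chi_0,\chi_1,\rho)=\mathbb Z_p/(\chi_0(z_1),\chi_1(z_1)),\qquad\mathcal H^0=p\mathcal H.$$
Since $\nu(\lambda_j-z_1)=\nu(pj-k+\varepsilon_{jk})$, the valuations of $\chi_0(z_1)$ and $\chi_1(z_1)$ are $L(k)$ and $U(k)$ up to the effect of the errors.

If an error has any effect, then $m>p$, so both blocks have at least two cells. The affected sum is then at least $p+1$, with or without the error. The other sum has no large term, so it is unaffected and at most $p+1$. The minimum is therefore unchanged. ∎

### 3.4. Two breaks

**Proposition 3.4.** *If there are two breaks $k_1<k_2$, then*
$$\mathcal H^0\cong\mathbb Z/p^{\min\{L(k_1)-1,\,U(k_1)-2\}}\oplus\mathbb Z/p^{\min\{L(k_2)-2,\,U(k_2)-1\}}\oplus\mathbb Z/p .$$

*Proof.* The blocks have $u$, $p$ and $v$ cells, with $u+v\le p+1$. Write
$$\Pi=\begin{pmatrix}\chi_0&Q_1&S\\0&\chi_1&Q_2\\0&0&\chi_2\end{pmatrix}.$$
By (3.1), up to units, $Q_i$ is the corner polynomial of the two blocks adjacent to $k_i$, and $Q_1Q_2-S\chi_1$ is $\rho$.

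*Step 1: the roots of $\rho$.* Since $\chi_1\in\mathfrak m^3$, Proposition 3.3 shows that $\rho$ is a unit times $(z-k_1)(z-k_2)$ modulo $\mathfrak m^3$. As $\nu(k_2-k_1)=1$, Hensel's lemma writes $\rho$ as a unit times $(z-z_1)(z-z_2)$, with $z_i\equiv k_i\pmod{p^2}$.

For each $j$, at least one $\lambda_j-z_i$ has valuation one. So Lemma 3.2 gives $\nu(\lambda_j-z_i)=\nu(pj-k_i+\varepsilon_{jk_i})$ for both $i$. Put
$$L_1=\nu(\chi_0(z_1)),\quad U_1=\nu(\chi_1\chi_2(z_1)),\quad L_2=\nu(\chi_0\chi_1(z_2)),\quad U_2=\nu(\chi_2(z_2)).$$
Then $L_1=L(k_1)\ge u$ and $U_2=U(k_2)\ge v$. Also $\nu(\chi_1(z_i))\ge p+1$. Hence $U_1$ and $U(k_1)$ are at least $v+p+1$, while $L_2$ and $L(k_2)$ are at least $u+p+1$.

We also need the following observation:

$(*)$ If $u=1$ and $L_1\ge2$, or if $v=1$ and $U_2\ge2$, then $S\in\mathfrak m$.

In the first case $p^2\mid k_1$, so $y^{k_1}$ is $\gamma$-invariant in $M/p$. In the second case $p^2\mid b+1$, so the functional $f\mapsto\operatorname{Res}(fy^{-b-1}dt)$ is invariant modulo $p$. Either way, one cell splits off $M/p$, and the complement has two blocks and needs two generators. So $M$ needs three generators, and $\Pi\equiv0$ modulo $\mathfrak m$.

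*Step 2: an auxiliary module.* Let $g_1,g_2,g_3$ be the matrix units in the positions of $Q_1,Q_2,S$. Lemma 3.1 gives
$$\mathcal H=Y/(\chi_0g_1,\chi_0g_3,\chi_2g_2,\chi_2g_3),$$
where $Y$ is the $R$-module on $g_1,g_2,g_3$ with relations
$$Q_1g_1+Sg_3=\chi_1g_1+Q_2g_3=0,\qquad Q_2g_2+Sg_3=\chi_1g_2+Q_1g_3=0.$$

The first pair of relations defines a module $V_1$ on $g_1,g_3$, and the second a module $V_2$ on $g_2,g_3$. Each is killed by $\rho$ and is $\mathbb Z_p$-free of rank two. In $V_i/p$ we have $z^2=0$, $zg_3=0$ and $zg_i\in\mathbb F_pSg_3$. So $g_i,g_3$ is a $\mathbb Z_p$-basis of $V_i$.

Interpolation at $z_1,z_2$ shows that $\chi_1V_i\subset p^pV_i$. Therefore $zg_3\equiv k_2g_3$ modulo $p^2V_1$, and $zg_3\equiv k_1g_3$ modulo $p^2V_2$. Gluing $V_1$ to $V_2$ along $g_3$ imposes just the equality of these two expressions for $zg_3$. Thus
$$Y=\mathbb Z_pg_1\oplus\mathbb Z_pg_2\oplus(\mathbb Z/p)g,\qquad g\equiv g_3\bmod pY.$$

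The group $\mathcal H^0$ is the quotient of $Y^0=pY\oplus(\mathbb Z/p)g$ by the $\mathbb Z_p$-span of $\chi_0g_1,\chi_0g_3,\chi_2g_2,\chi_2g_3$. By $(*)$ and the description of $V_i/p$, these four elements lie in $pY$. The only possible exceptions are $\chi_0g_1$ when $L_1=1$, and $\chi_2g_2$ when $U_2=1$.

Define maps $\pi_i\colon Y\to\mathbb Z_p$, with $z$ acting by $z_i$, by
$$\pi_1(g_1,g_2,g_3)=\Big(1,\frac{S\chi_1}{Q_2^2},-\frac{\chi_1}{Q_2}\Big)(z_1),\qquad\pi_2(g_1,g_2,g_3)=\Big(\frac{S\chi_1}{Q_1^2},1,-\frac{\chi_1}{Q_1}\Big)(z_2).$$
Here $Q_2(z_1)$ and $Q_1(z_2)$ have valuation one. The pair $(\pi_1,\pi_2)$ identifies $Y/\langle g\rangle$ with $\mathbb Z_p^2$.

Set $s=1$ if $S\in\mathfrak m$, and $s=0$ otherwise. The four relations have the following valuations.

| | $\nu\pi_1$ | $\nu\pi_2$ |
|---|---|---|
| $\chi_0g_1$ | $L_1$ | $\ge L_2-2+s$ |
| $\chi_0g_3$ | $\ge L_1+p$ | $L_2-1$ |
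| $\chi_2g_2$ | $\ge U_1-2+s$ | $U_2$ |
| $\chi_2g_3$ | $U_1-1$ | $\ge U_2+p$ |

*Step 3: the case $L_1\le u+1$ and $U_2\le v+1$.* Here $L_2-2>L_1$ and $U_1-2>U_2$. So $\chi_0g_1=p^{L_1-1}x_1$ and $\chi_2g_2=p^{U_2-1}x_2$, where $x_1,x_2,g$ generate $Y^0$. The other two relations lie in $p^pY^0$, and are redundant because $L_1,U_2\le p+1$. Hence
$$\mathcal H^0\cong\mathbb Z/p^{L_1-1}\oplus\mathbb Z/p^{U_2-1}\oplus\mathbb Z/p,$$
which agrees with the statement.

*Step 4: the remaining cases.* By symmetry we may assume $L_1\ge u+2$. Then $L(k_1)$ has a large term, so $U(k_1)$ and $U(k_2)$ have none. Thus $U_1=U(k_1)$ and $U_2\le v+1\le p+2-u$. As before, $\chi_2g_2=p^{U_2-1}x_2$. Let $x_1\in pY$ have coordinates $(p,0)$, so that $x_1,x_2,g$ generate $Y^0$.

By $(*)$ we have $u+s\ge2$, and hence
$$L_2-2+2s\ge u+p-1+2s\ge U_2+1.$$
We can therefore clear the second coordinates of the other three relations by subtracting multiples of $\chi_2g_2$ that lie in $pY$. This changes the first coordinates of $\chi_0g_1$ and $\chi_0g_3$ by multiples of $p^{U_1-1}$, and that of $\chi_2g_3$ by a multiple of $p^{U_1}$. The three resulting elements span the multiples of $p^{\min\{L_1,U_1-1\}-1}x_1$. Since $U_2-1\le L(k_2)-2$, this gives the stated group. ∎

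## 4. Computations at corank less than $2p^2-p-2$

Assume $c<2p^2-p-2$. Every Adams summand then has at most $2p+1$ cells. The groups $C_{-1}$ and $C_{-2}$ of $DX\wedge X$ involve only the stems listed in (J1).

Let $\operatorname{End}_i$ be the space of endomorphisms of $H^*(X;\mathbb F_p)$ raising complex degree by $i$. It equals $H_{-2i}(DX\wedge X;\mathbb F_p)$, and $P^1$ acts on it by $\pm\operatorname{ad}P^1$.

We will use a spectrum $W_p$ with one cell in each dimension $0,q,\dots,(p-1)q$, consecutive cells being joined by $P^1$. A desuspended block of length $p$ is an example. The next lemma is a form of Toda's description of $\beta_1$ as a $p$-fold bracket of $\alpha_1$.

**Lemma 4.1.** *The composite $\Sigma^{q-1}\ell\to J\to\Sigma C\to\Sigma^{pq-1}H\mathbb F_p$ is a nonzero multiple of $(P^1)^{p-1}$. So is the $k$-invariant of $C$ linking $\alpha_1\beta_1$ to $\beta_1^2$.*

*Proof.* Both classes lie in one-dimensional spaces spanned by $(P^1)^{p-1}$, so we need only show that they are nonzero.

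The top cell of $W_p$ gives a class in $J_{pq-1}W_p$ that projects to $\alpha_1$ on that cell. This class cannot come from stable homotopy, because the cofiber would violate $(P^1)^p=0$. So it has nonzero image in $C_{pq-2}W_p=\mathbb Z/p\{\beta_1\}$. This proves the first claim.

It also shows that $\beta_1$, and hence $\beta_1^2$, vanishes on the bottom cell of $W_p$. Since $J_{2pq-3}W_p=0$, the class $\beta_1^2$ already vanishes in $C_*W_p$. In the Atiyah–Hirzebruch spectral sequence, only $\alpha_1\beta_1$ on the top cell can kill it. ∎

**Proposition 4.2.** *For a summand with $m+1$ cells, the image of $h$ is $\mathcal H$ if $m<p$, and $\mathcal H^0$ if $p\le m\le2p$.*

*Proof.* Among the degrees in (J1), only that of $\beta_1$ is congruent to $-2$ modulo $q$. So $C_{-2}Z$ embeds in $H_{-pq}(Z;\mathbb F_p)$, which is zero if $m<p$.

Let $\bar\delta$ be the one-step part of $\delta\in F_1$ modulo $p$. By Lemma 4.1, the obstruction to lifting $\delta$ is a unit times
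$$(\operatorname{ad}P^1)^{p-1}\bar\delta=\sum_{i=0}^{p-1}(P^1)^i\,\bar\delta\,(P^1)^{p-1-i}.$$
Any $p$ consecutive steps cross exactly one break $k$, and the corresponding entry of this sum is a unit times $\bar\delta_k$. If $m\ge p$, every break occurs in this way. ∎

**Proposition 4.3.** *We have $C_{-1}(DX\wedge X)\cong(\mathbb Z/p)^{N_2}$. This group lies entirely in the summands $DX_a\wedge X_b$ with $a\not\equiv b$.*

*Proof.* The Atiyah–Hirzebruch spectral sequence has two contributions, $\alpha_1\beta_1\otimes\operatorname{End}_{p^2-2}$ and $\alpha_1\beta_1^2\otimes\operatorname{End}_{2p^2-p-3}$.

The second occurs only for $c=2p^2-p-3$. It is killed by $\beta_1^2$ through $\operatorname{ad}P^1$, unless $r\equiv0$ and $n\equiv-1\pmod p$. Those congruences are incompatible with $c\equiv-3\pmod p$.

The first lies in summands with $a\not\equiv b$, because $p-1\nmid p^2-2$. By Lemma 4.1, what survives is
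$$\ker(\operatorname{ad}P^1)^{p-1}/\operatorname{im}(\operatorname{ad}P^1)\quad\text{at }\operatorname{End}_{p^2-2}.$$
This is a graded piece of $\operatorname{Ext}^1(H^*X,H^*X)$ over $\mathbb F_p[P^1]/(P^1)^p$, so we may compute it one pair of blocks at a time.

Let the source block have length $u$ and top cell $k$. Let the target block $B$ have length $v$ and bottom cell $a'$. The Ext group is the homology of
$$B\xrightarrow{(P^1)^u}B\xrightarrow{(P^1)^{p-u}}B$$
in complex degree $k+p^2-2$. It is $\mathbb F_p$ if
$$k+p^2-2=a'+i(p-1)\quad\text{for some }i\text{ with }\ 0\le i<\min\{u,v\},\ \ u+v\le p+i,$$
and is zero otherwise.

These conditions imply $k\le n-p^2+2$ and $a'\ge r+p^2-2$. So $k$ is a break and $a'$ follows a break. Reducing modulo $p$ gives $i=1$. The conditions become
$$a'=k+p^2-p-1,\qquad u,v\ge2,\qquad u+v\le p+1.$$
In particular $u,v<p$, so the source block is the lowest in its summand and $B$ is the highest in its summand. Therefore
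$$u=1+\Big\lfloor\frac{k-r}{p-1}\Big\rfloor,\qquad v=2+\Big\lfloor\frac{n-p^2+2-k}{p-1}\Big\rfloor,$$
and the contributing breaks are exactly those counted by $N_2$. ∎

*Proof of Theorem A.* By (2.3) and Proposition 4.3, maps between distinct summands contribute $(\mathbb Z/p)^{N_2}$. By (2.2) and Proposition 4.3, $h$ is injective on each $\{X_a,\Sigma X_a\}$. Its image is given by Propositions 4.2, 3.3 and 3.4. The summands with two breaks are counted by $N_1$. ∎

## 5. Detection in arbitrary corank

From now on $c$ is arbitrary and $m=\lfloor c/(p-1)\rfloor$. Every Adams summand has at most $m+1$ cells.

### 5.1. Lifting classes of high filtration

**Proposition 5.1.** *For every summand, $F_d\mathcal H$ lies in the image of $h$ if $pd>m$. The same holds if $p=3$ and $(m,d)$ is $(9,3)$ or $(15,5)$.*

*Proof.* Let $W$ be a finite spectrum with cells in dimensions between $b\ge2$ and $pb$. We first show that every map $W\to J$ lifts to $\mathbb S$.

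The Goodwillie tower of $\Sigma^\infty\Omega^\infty W$ has first stage $W$ and layers $(W^{\wedge i})_{h\Sigma_i}$. The map from $\Sigma^\infty\Omega^\infty W$ to the stage $T$ of degree $p-1$ has $(pb-1)$-connected fiber [AK].

The projection $T\to W$ has a section. This is a case of a known splitting (see [Ku]), which we can check directly. Let $w$ be a primitive root modulo $p$. Multiplication by $w$ on $W$ induces a self-map $w_*$ of the tower. For $i<p$ it acts on the $i$-th layer by $w^i$, since that layer is a retract of $W^{\wedge i}$. Thus $\prod_{i=2}^{p-1}(w_*-w^i)$ is nilpotent on the fiber of $T\to W$ and invertible on $W$. The connecting map is therefore null.

Since $\dim W\le pb$, the section lifts to a section of the counit $\Sigma^\infty\Omega^\infty W\to W$. By (J2), the composite $\Sigma^\infty\Omega^\infty W\to W\to J$ lifts to $\mathbb S$. Precomposing with the section gives the required lift.

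Now let $Z'$ be the $(-dq)$-skeleton of $DX_a\wedge X_a$, and take $W=\Sigma^{-1}DZ'$. Its cells lie in dimensions between $dq-1$ and $mq-1$. If $pd>m$, then $mq-1\le p(dq-1)$. Hence $\pi_{-1}Z'\to J_{-1}Z'$ is surjective.

In the two additional cases, the argument applies to the $(4m-5)$-skeleton of $W$. The obstruction $W\to\Sigma C$ then factors through the top cell. It vanishes because $\pi_{34}C=\pi_{58}C=0$. ∎

### 5.2. Endomorphisms constructed from Frobenius

The following observation produces nonzero elements of $F_d\mathcal H$.

**Lemma 5.2.** *Let $d,e\ge1$. For $\xi\in F_d/p^e$ commuting with $A$, choose a lift $\tilde\xi\in F_d$ and put $\partial\xi=p^{-e}[A,\tilde\xi]\in F_d\mathcal H$. Then $\partial$ is a homomorphism, and any two elements of its kernel commute.*

*Proof.* Changing the lift changes $p^{-e}[A,\tilde\xi]$ by an element of $[A,F_0]$. If $\partial\xi=0$, then $\xi$ has a lift in $F_0$ commuting with $A$. The centralizer of $A$ is commutative, since $A$ has distinct eigenvalues. ∎

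Let $\varphi=\Psi^p$. Both $\mathbb Z_p[[x]]$ and $\mathcal N=(\mathbb Z/p^e)((x))$ are free over their images under $\varphi$, with basis $(1+x)^s$ for $0\le s<p$. Define
$$\psi\Big(\sum_s(1+x)^s\varphi(f_s)\Big)=f_0,\qquad E=1-\varphi\psi.$$
These operators commute with $\Psi^w$ for $w\in\mathbb Z_p^\times$. They satisfy $\psi\varphi=1$ and $E\varphi=\psi E=0$. In $\mathcal N$, put
$$\mathcal O_j=x^j(\mathbb Z/p^e)[[x]],\qquad\mathcal L_\kappa=\sum_{i=0}^{e-1}p^i\mathcal O_{p(\kappa-i)},\qquad\mathcal L^0_\kappa=\mathcal L_\kappa\cap\ker\psi .$$
By an *eigenspace* we mean one of the $p-1$ eigenspaces of the Teichmüller operations $\Psi^\omega$. These correspond to the Adams summands.

The next lemma is an explicit form of the standard invertibility of $\gamma-1$ on $\ker\psi$; compare [KPX, Theorem 3.1.1].

**Lemma 5.3.**

1. *We have $\varphi\mathcal O_\kappa\subset\mathcal L_\kappa$, $\ \psi\mathcal L_\kappa\subset\mathcal L_{\lfloor\kappa/p\rfloor}$, and $E\mathcal L_\kappa=\mathcal L^0_\kappa$.*
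2. *The operator $A$ maps $\mathcal L^0_\kappa$ bijectively onto $\mathcal L^0_{\kappa+1}$.*
3. *If $e=1$, each eigenspace of $\mathcal L^0_\kappa$ is free of rank one over $\mathbb F_p[[A]]$, on a series of order between $p\kappa$ and $p\kappa+p-2$.*

*Proof.* Put $\mathcal L'_\kappa=\sum_ip^i\mathcal O_{\kappa-i}$. Since $\varphi(x)\equiv x^p$ modulo $p\mathcal O_0$,
$$\mathcal L_\kappa=\bigoplus_{s=0}^{p-1}(1+x)^s\varphi(\mathcal L'_\kappa).$$
This gives (1).

On the $s$-th summand, $A$ corresponds to the operator $(1+x)^s\gamma-1$ on $\mathcal L'_\kappa$. Modulo $\mathcal L'_{\kappa+2}$, that operator sends $p^ix^{\kappa-i}$ to
$$s\,p^ix^{\kappa-i+1}+(\kappa-i)p^{i+1}x^{\kappa-i}.$$
For $s\ne0$ it is therefore bijective on successive quotients, which proves (2).

For $e=1$, the quotient $\mathcal L^0_\kappa/\mathcal L^0_{\kappa+1}$ has basis $(1+x)x^{p\kappa+i}$ with $0\le i\le p-2$. So each eigenspace occurs in it once, and (3) follows from (2). ∎

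### 5.3. Lower bounds for vector bundle counts

Put $d=\lfloor m/p\rfloor+1$. By Proposition 5.1, it suffices to bound the order of $F_d\mathcal H$ in each summand. We work in the corresponding eigenspace.

*Proof of Theorem C(i).* Put $\Lambda=(p-2)c/p^3$, and assume $\Lambda\ge8$. Let $e=\lfloor\Lambda/4\rfloor-1$ and $\Delta=d(p-1)$, so that $\Delta\le c/p+p-1$. For $i\in\mathbb Z$, define operators on $\mathcal N$ by
$$\xi_i=\varphi A^iE,\qquad\eta_i=A^iE\psi.$$
They commute with $A$, and satisfy $\xi_i\xi_{i'}=0$ and $\eta_{i'}\xi_i=A^{i+i'}E$. Since $\mathcal O_j\subset\mathcal L_{\lfloor j/p\rfloor}$, Lemma 5.3 gives
$$\xi_i\mathcal O_j\subset\mathcal O_{p^2(\lfloor j/p\rfloor+i-e+1)},\qquad\eta_i\mathcal O_j\subset\mathcal O_{p(\lfloor j/p^2\rfloor+i-e+1)}.$$
Set
$$i_0=e+\Big\lceil\frac{\Delta-(p-1)r}{p^2}\Big\rceil,\qquad i_1=e+\Big\lceil\frac{\Delta+(p-1)n}{p^2}\Big\rceil.$$
If $i\ge i_0$, then $\xi_i\mathcal O_j\subset\mathcal O_{j+\Delta}$ for all $j\ge r$. If $i\ge i_1$, then $\eta_i\mathcal O_j\subset\mathcal O_{\min\{j+\Delta,\,n+1\}}$ for all $j$. So these operators define elements of $F_d/p^e$.

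Modulo $p$, choose a generator $f$ of the eigenspace of $\mathcal L^0_{\lceil r/p\rceil}$, and lift it to $\tilde f\in M/p^e$. Put
$$I=\lfloor n/p\rfloor-1-\lceil r/p\rceil\ge c/p-3.$$
By Lemma 5.3, the order $j_1$ of $A^If$ is at most $n$. Consider the alternating form
$$\langle\alpha,\beta\rangle=[y^{j_1}](\alpha\beta-\beta\alpha)\tilde f .$$
We have $\langle\xi_i,\xi_{i'}\rangle=0$. Since $\psi f=0$, we also have
$$\langle\eta_{i'},\xi_i\rangle\equiv[y^{j_1}]A^{i+i'}f\pmod p.$$
This is nonzero for $i+i'=I$, and zero for $i+i'>I$.

Let $N=I-i_0-i_1+1$. The form is then perfect on the free $\mathbb Z/p^e$-module with basis $\xi_{i_0},\dots,\xi_{i_0+N-1},\eta_{i_1},\dots,\eta_{i_1+N-1}$. By Lemma 5.2, the kernel of $\partial$ on this module is isotropic, so has order at most $p^{eN}$. Therefore $\#F_d\mathcal H\ge p^{eN}$. Finally,
$$N\ge\frac{c-2\Delta}{p^2}-2e-4\ge\Lambda-2e-5\ge\frac\Lambda2-3,\qquad e\ge\frac\Lambda4-2.$$
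Summing over the $p-1$ summands gives the bound. ∎

*Proof of Theorem C(ii).* Let $k=p\kappa$ be a break and put $k'=k+p-1$. The series $w=\varphi(t^\kappa)$ and the functional $\phi(f)=[t^\kappa]\psi f$ are right and left eigenvectors of $A$, both with eigenvalue $\lambda_\kappa$. Write $w_i=[y^i]w$ and $\phi_j=\phi(y^j)$.

We have $t\in y\mathbb Z_p[[y^{p-1}/p]]$ and $y\in t\mathbb Z_p[[t^{p-1}/p]]$. Give $y$ weight $1$ and $p$ weight $p-1$, so that $\varphi(y)$ has weight $p$. Expanding in the basis $1,y,\dots,y^{p-1}$ over $\varphi(\mathbb Z_p[[y]])$ shows that
$$\nu\big([y^j]\varphi(y^i)\big)\ge\frac{(pi-j)_+}{p-1},\qquad\nu\big([y^i]\psi(y^j)\big)\ge\frac{(j-pi-p+1)_+}{p-1}.$$
Combining these estimates gives
$$\nu(w_i)\ge\frac{(k-i)_+}{p-1}-\frac{(i-k)_+}{p(p-1)},\qquad\nu(\phi_j)\ge\frac{(j-k')_+}{p-1}-\frac{(k'-j)_+}{p(p-1)}.$$
Also $w_k$ and $\phi_{k'}$ are units. Indeed, the only terms contributing modulo $p$ are $[y^k]\varphi(y^\kappa)$ and $[y^\kappa]\psi(y^{k'})$, and both are congruent to $1$. For $i<j$ congruent to $k$ modulo $p-1$, it follows that
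$$\nu(w_i\phi_j)\ge\max\{k-i,\ j-k',\ 0\}/p. \tag{5.1}$$

For $\delta\in F_1$, define
$$\theta_k(\delta)=\sum_{r\le i<j\le n}w_i\phi_j\,[y^j]\delta y^i\in\mathbb Z_p,\qquad s(k)=\Big\lceil\frac{\min\{k-r,\,n-k'\}}p\Big\rceil.$$
Given $f\in F_0$, extend its matrix by zero to an operator $\tilde f$ on power series. Then $\phi([A,\tilde f]w)=0$. The matrix $[A,\tilde f]$ is integral and strictly triangular, and agrees with $[A,f]$ on the window. Its other entries have $i<r$ or $j>n$. By (5.1), therefore, $\theta_k([A,f])\equiv0\pmod{p^{s(k)}}$.

Again by (5.1), $\theta_k$ is a unit on the one-step matrix unit at $k$, and is divisible by $p$ on those at the other breaks. So the maps $\theta_k$, for the breaks of the summand, give a surjection
$$\mathcal H\to\bigoplus_k\mathbb Z/p^{s(k)}.$$
By (2.1), we have $p^N\mathcal H\subset F_d\mathcal H$ for
$$N=\sum_{i=1}^{d-1}(1+\nu(i))\le\frac{p(d-1)}{p-1}\le\frac c{(p-1)^2}.$$
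Hence $\nu(\#F_d\mathcal H)\ge\sum_k(s(k)-N)_+$, which proves (ii). The value of $\epsilon_3$ comes from (i), and that of $\epsilon_p$ for $p\ge5$ from (ii). ∎

### 5.4. Existence of $p$-torsion

To reach every corank, we need a more precise version of the commutator argument modulo $p$.

**Lemma 5.4.** *Let $k=p\kappa$, and let $d\ge3$ be prime to $p$. For the window from $a=k-d(p-1)$ to $b=k+(d+1)(p-1)$, we have $F_d\mathcal H\ne0$.*

*Proof.* Take $e=1$ and work in the eigenspace of the window. Note that $a\not\equiv0$ and $b\not\equiv-1\pmod p$.

Modulo $p$, the image of $\varphi$ involves only powers of $y^p$. So $Ey^a$ has a nonzero coefficient at $y^a$, and it generates $\mathcal L^0_{\lfloor a/p\rfloor}$ over $\mathbb F_p[[A]]$. For $f\in\mathcal O_a$, write $Ef=g(A)Ey^a$ and define
$$\xi(f)=g(A)y^k.$$
This operator commutes with $A$. Since $y^k=\varphi(y^\kappa)$, the order of $A^iy^k$ is at least $pi$ steps above $k$.

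If $f$ has order $s$ steps above $a$, then $g$ is divisible by $A^i$, where
$$i=\Big\lfloor\frac{a+s(p-1)}p\Big\rfloor-\Big\lfloor\frac ap\Big\rfloor,\qquad pi\ge s(p-1)-(p-2).$$
Thus $pi\ge s$ for all $s\ge0$, and $pi\ge s+2$ for $s\ge3$. The first inequality gives $\xi\in F_d/p$. The second gives $\xi\eta=0$ for every $\eta\in F_d/p$.

By Lemma 5.3, there is $f_1\in\ker\psi$ of order $b$. Define
$$\eta(f)=\sum_{i\ge0}\big([y^\kappa]A^i\psi f\big)\,A^{-i}f_1 .$$
The $i$-th coefficient vanishes unless $f$ has order at most $k+p-1-ip(p-1)$. On the other hand, $A^{-i}f_1$ has order at least $b-ip(p-1)$. For $i\ge1$ this follows from the bound $b-(p-2)-ip$ given by Lemma 5.3. So the sum is finite, and $\eta\in F_d/p$.

The commutator $[A,\eta]$ takes values in $\mathbb F_pAf_1$, which is zero in $M/p$. Finally, $\eta\xi(y^a)=\eta(y^k)=f_1$ is nonzero in $M/p$. Hence $\xi$ and $\eta$ do not commute, and Lemma 5.2 applies. ∎

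*Proof of Theorem B.* If $m<p$, Theorem A shows that the $p$-primary group is nonzero exactly when there is a break. If $m\ge p$, a break always exists.

Suppose first that $p=m=3$, so that $c$ is $6$ or $7$. We read the answer from Theorem A.

- If $c=6$ and $r\not\equiv1\pmod3$, the three-cell summand has a break, and it has $e(k)\ge1$.
- If $r\equiv1$, or if $c=7$ and $r\equiv0$, some summand has two blocks of two cells. Again $e(k)\ge1$.
- If $c=7$ and $r\equiv2$, the breaks are $r+1$ and $r+4$, and $N_1=N_2=0$. Both exponents vanish exactly when $\nu(r+1)=\nu(r+7)=1$, that is, when $r\equiv5\pmod9$.

In all other cases with $m\ge p$, put $d=\lfloor m/p\rfloor+1$, except that $d=m/3$ when $p=3$ and $m\in\{9,15\}$. By Proposition 5.1 and restriction, it suffices to find a window with $F_d\mathcal H\ne0$.

Suppose $d\le p$. Then $m\ge2d$, so the interval $[r+(d-1)(p-1),\,n-d(p-1)]$ contains a break. It lies in a window consisting of two blocks of $d$ cells. By Proposition 3.3, $\mathcal H$ is cyclic of order at least $p^d$ for this window. By (2.1),
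$$0\ne p^{d-1}\mathcal H\subset F_d\mathcal H.$$

Suppose $d>p$, and let $d'$ be the least integer at least $d$ and prime to $p$. We claim that $m\ge2d'+2$. For $m\ge18$, this follows from $2d'+2\le2m/p+6$. Otherwise $p=3$ and $10\le m\le17$. Then $d'=4$ for $m=10,11$, $\ d'=5$ for $12\le m\le15$, and $d'=7$ for $m=16,17$, so the claim holds.

The interval $[r+d'(p-1),\,n-(d'+1)(p-1)]$ therefore contains a multiple of $p$. Lemma 5.4 gives a window with $0\ne F_{d'}\mathcal H\subset F_d\mathcal H$. ∎
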